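# Spectral Decomposition of Path Space by Rounding Young Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Arakawa, Nakanishi, Oshima and Tsuchiya on the spectral decomposition of the path space of the level $l$ $U_q(\widehat{sl}_2)$ vertex model. When a path is written as a pair of a restricted path and a Young diagram, passing to its local energies amounts to rounding each row of the diagram down to an even length. The spectrum, its degeneracy and the fermionic character formula are read off from this rule.

## §1. Introduction

The characters of the integrable $\widehat{sl}_2$ modules of level $l$ are generating functions of the paths of a solvable vertex model ([2,3]). Arakawa, Nakanishi, Oshima and Tsuchiya [1] refined this correspondence by sorting the paths according to their whole sequence of local energies. Their main theorem says that these sequences are labeled by pairs $(r,\lambda)$ of a restricted path and a Young diagram, and that the paths with a given label have the character
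$$q^{\Delta(k)+d(r)+|\lambda|}\prod_i\chi_{b_i}(z).$$
Here the $b_i$ are the multiplicities of the row lengths of $\lambda$, and the $\chi_b$ are irreducible $sl_2$ characters. The purpose of this note is to simplify the proof.

The argument in [1] analyzes the blocks of the local energy sequence, finds the energy by induction, and obtains the degeneracy by factorizing and evaluating a product of incidence matrices. A second route, due to Kirillov, Kuniba and Nakanishi [4], covers $\widehat{sl}_n$ and passes through nonmovable tableaux and alternating sums of skew Schur functions.

Our observation is that a path and its sequence of local energies are objects of the same kind, so that one encoding serves for both. In that encoding the local energy map is
$$(r,\mu)\longmapsto(r,\,2\lfloor\mu/2\rfloor),$$
whose image and fibers can be seen at once. No matrices, tableaux, crystal operators or recursion relations are needed.

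The encoding itself is known. It is the domain wall description of Idzumi et al. [5], essentially in the form given by Nakayashiki and Yamada [6], who also found the products $\prod\chi_{b_i}$ in their spinon basis. Lamy-Poirier and Mathieu [7] used the same height variables as we do, and showed that their restricted path agrees with that of [1]. What we add is the rounding rule for the local energies (Lemma 3.2) and the resulting elementary proof of the whole theorem.

Section 2 fixes the notation and rewrites the local energies. Section 3 determines the spectrum and the eigenspaces, and Section 4 their characters. Section 5 deduces the fermionic formula, and Section 6 compares the argument with the spinon picture. Nothing is quoted without proof except Theorem 2.1, which is used only in Section 5.

## §2. Paths, heights and local energies

Fix integers $l\ge1$ and $0\le k\le l$. The *path space* $\mathcal P(k)$ consists of the integer sequences $p=(p_1,p_2,\dots)$ which agree with the ground state $p^{(k)}=(k,l-k,k,l-k,\dots)$ at all but finitely many places, and whose *spins* $s_i=p_{i+1}-p_i$ lie in $\{l,l-2,\dots,-l\}$. The *local energies* of $p$ are
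$$h_i=\tfrac12\bigl(l+\max(-s_i,\,s_{i+1})\bigr),\qquad i\ge1. \tag{2.1}$$
For the ground state they form the sequence $h^{(k)}=(k,l-k,k,l-k,\dots)$. The energy and the weight of $p$ are
$$E(p)=\sum_{i\ge1}i\,(h_i-h_i^{(k)}),\qquad \mathrm{Wt}(p)=p_1 .$$
For a subset $A\subset\mathcal P(k)$ put
$$\mathrm{ch}\,A=\sum_{p\in A}q^{\Delta(k)+E(p)}z^{\mathrm{Wt}(p)},\qquad \Delta(k)=\frac{k(k+2)}{4(l+2)} .$$

**Theorem 2.1** ([2,3]). *The series $\mathrm{ch}\,\mathcal P(k)$ is the character of the integrable $\widehat{sl}_2$ module $\mathcal L(k)$ of highest weight $(l-k)\Lambda_0+k\Lambda_1$.*

The *spectrum* $\mathrm{Sp}(k)$ is the image of the map $p\mapsto h=(h_1,h_2,\dots)$, and the fibers of this map are the *eigenspaces*. The problem is to label them and to compute their characters.

We first remove the oscillation of the ground state. Put $x_0=y_0=0$ and, for $i\ge1$,
$$x_i=\tfrac12\bigl(l+(-1)^is_i\bigr),\qquad
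y_i=\begin{cases}h_i& i\text{ odd},\\ l-h_i& i\text{ even}.\end{cases} \tag{2.2}$$
Let $X(k)$ be the set of *height sequences*, that is, sequences $(x_0,x_1,\dots)$ in $\{0,\dots,l\}$ which start at $0$ and are eventually equal to $k$. A path is determined by its spins and its tail, so $p\mapsto x$ is a bijection $\mathcal P(k)\to X(k)$. We identify the two sets.

The sequence $y$ carries the same information as $h$, and (2.1) becomes
$$y_i=\begin{cases}\max(x_i,x_{i+1})& i\text{ odd},\\ \min(x_i,x_{i+1})& i\text{ even}.\end{cases} \tag{2.3}$$
In particular $y$ is again a height sequence. From $p_1-k=\sum_{i\ge1}(s_i^{(k)}-s_i)$ and (2.2) we also get
$$\mathrm{Wt}(p)=k+2\sum_{i\ge1}(-1)^i(k-x_i),\qquad
E(p)=\sum_{i\ge1}(-1)^i\,i\,(k-y_i). \tag{2.4}$$

## §3. Decoding by rounding

Let $\mathcal R_N(k)$ be the set of *restricted paths* $r=(r_0,\dots,r_N)$, defined by
$$r_j\in\{0,\dots,l\},\qquad r_j-r_{j-1}=\pm1,\qquad r_0=0,\qquad r_N=k.$$
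It is empty unless $N\ge k$ and $N\equiv k \pmod 2$. An index $0<j<N$ is a *turn* if $r_{j-1}=r_{j+1}$. A turn is a *peak* if $r_j>r_{j+1}$, and a *valley* otherwise. For $1\le j\le N$, let $c_j$ be the number of turns smaller than $j$. The first step goes up, so the $j$-th step is
$$r_j-r_{j-1}=(-1)^{c_j}.$$

We list the rows of a Young diagram in increasing order and allow empty rows:
$$Y_N=\{\mu\in\mathbf Z^N\mid 0\le\mu_1\le\dots\le\mu_N\}.$$
The set $Y_0$ has one element. The operations $2\mu$ and $\lfloor\mu/2\rfloor$ act row by row. For $(r,\mu)\in\mathcal R_N(k)\times Y_N$, define a sequence $\langle r,\mu\rangle$ by
$$\langle r,\mu\rangle_i=\sum_{j:\ c_j+\mu_j<i}(-1)^{c_j},\qquad i\ge0. \tag{3.1}$$

**Lemma 3.1** (cf. [5,6]). *The map $(r,\mu)\mapsto\langle r,\mu\rangle$ is a bijection from $\bigsqcup_{N\ge0}\mathcal R_N(k)\times Y_N$ onto $X(k)$.*

*Proof.* Given $x\in X(k)$, break the jump from $x_i$ to $x_{i+1}$ into $|x_{i+1}-x_i|$ unit steps, and assign the *position* $i$ to each of them. The steps form a restricted path $r$, and their positions satisfy
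$$0\le t_1\le\dots\le t_N,\qquad t_j<t_{j+1}\ \text{ if $j$ is a turn}. \tag{3.2}$$
Conversely, (3.2) ensures that steps with a common position have a common direction. Hence every such pair $(r,t)$ comes from exactly one $x\in X(k)$, namely $x_i=\sum_{t_j<i}(r_j-r_{j-1})$.

Finally, $c_1=0$, and $c_{j+1}-c_j$ is $1$ at a turn and $0$ elsewhere. So (3.2) says precisely that $\mu_j=t_j-c_j$ defines an element of $Y_N$. $\square$

The next lemma is the key point.

**Lemma 3.2** (Rounding rule). *If $x=\langle r,\mu\rangle$, then $y=\langle r,\,2\lfloor\mu/2\rfloor\rangle$.*

*Proof.* By (2.3), $y_i=x_{i+1}$ if the jump $x_{i+1}-x_i$ has the sign $(-1)^{i+1}$, and $y_i=x_i$ otherwise. This jump consists of the steps $j$ with $c_j+\mu_j=i$. They all have the same sign, which is $(-1)^{c_j}=(-1)^{i+\mu_j}$. Therefore
$$y_i=x_i+\sum_{j:\ c_j+\mu_j=i,\ \ \mu_j\text{ odd}}(-1)^{c_j}.$$
The added terms are exactly those which enter the sum (3.1) when every odd $\mu_j$ is lowered by one. $\square$

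For $(r,\lambda)\in\mathcal R_N(k)\times Y_N$, let $h(r,\lambda)$ be the sequence which corresponds to $y=\langle r,2\lambda\rangle$ under (2.2).

**Theorem 3.3.** *The map $(r,\lambda)\mapsto h(r,\lambda)$ is a bijection from $\bigsqcup_{N\ge0}\mathcal R_N(k)\times Y_N$ onto $\mathrm{Sp}(k)$. The eigenspace belonging to $h(r,\lambda)$ is*
$$\mathcal P(k)_{r,\lambda}=\{\langle r,\mu\rangle\mid \mu\in Y_N,\ \lfloor\mu/2\rfloor=\lambda\}. \tag{3.3}$$

*Proof.* By Lemma 3.1, the sequences $h(r,\lambda)$ are pairwise distinct, and every path has the form $\langle r,\mu\rangle$. By Lemma 3.2, this path has the local energies $h(r,\lfloor\mu/2\rfloor)$. Every $\lambda$ occurs, since we may take $\mu=2\lambda$. $\square$

**Remark 3.4.** Let us check that our labels are those given by the decoding map of [1], so that Theorem 3.3 contains [1, Theorem 3.5].

In [1, §3], $h$ is cut into blocks wherever $h_i+h_{i+1}\ne l$. If $l_1,l_2,\dots$ are the first entries of the blocks of odd length, the restricted path is the one which turns at the heights $l_1,\,l-l_2,\,l_3,\dots$. The diagram is recorded by its differences $a_j=\lambda_j-\lambda_{j-1}$, where $\lambda_0=0$. In [1, (3.14)], $a_j$ counts the consecutive pairs $(v,l-v)$ attached to the $j$-th step, with $v=r_{j-1}$ for an up step and $v=l-r_{j-1}$ for a down step.

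Now take $y=\langle r,2\lambda\rangle$. By (3.1), the sequence $(y_1,y_2,\dots)$ lists $r_0,\dots,r_{N-1}$ and then stays at $k$. The entry $r_{j-1}$ is repeated $2a_j$ times, and once more if $j-1$ is a turn. No turn is skipped, so consecutive nonempty runs have different values. By (2.2) these runs are the blocks of $h$, and those of odd length correspond to the turns.

The run of $r_{j-1}$ ends at the site $c_j+2\lambda_j$, which is even exactly when the $j$-th step goes up. Hence its last $2a_j$ entries become, in $h$, the $a_j$ pairs just described. For the same reason, the block of a turn $j$ begins with $r_j$ at a peak and with $l-r_j$ at a valley. Thus the decoding map sends $h(r,\lambda)$ to $(r,a)$.

**Example 3.5.** Let $l=3$ and $k=1$. The sequence
$$h=(0,3\,|\,1,2,1\,|\,3,0,3\,|\,1,2,1,2,1,2\,|\,2,1,2,1\,|\,3,0,3\,|\,2,1,\dots)$$
of [1, Example 3.1(b)] gives $(y_1,y_2,\dots)=0^2\,1^3\,0^3\,1^6\,2^4\,3^3\,2^0\,1^\infty$, where exponents denote repetition. The bases form $r=(0,1,0,1,2,3,2,1)$. Halving the finite exponents and rounding down gives $a=(1,1,1,3,2,1,0)$.

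## §4. Character of an eigenspace

The *size* of $\lambda\in Y_N$ is $|\lambda|=\sum_j\lambda_j$. The *degree* of $r\in\mathcal R_N(k)$ is
$$d(r)=\sum_{j=1}^N\#\{\text{peaks smaller than }j\}=\sum_{j=1}^N\lceil c_j/2\rceil .$$
The second equality holds because peaks and valleys alternate, beginning with a peak.

**Proposition 4.1.** *Let $p=\langle r,\mu\rangle$ and $\lambda=\lfloor\mu/2\rfloor$. Then*
$$\mathrm{Wt}(p)=\sum_{j=1}^N(-1)^{\mu_j},\qquad E(p)=d(r)+|\lambda|.$$

*Proof.* Since $k=\sum_j(-1)^{c_j}$, formula (3.1) and Lemma 3.2 give
$$k-x_i=\sum_{j:\ i\le c_j+\mu_j}(-1)^{c_j},\qquad k-y_i=\sum_{j:\ i\le c_j+2\lambda_j}(-1)^{c_j}.$$
Insert these into (2.4) and sum over $i$ first, using
$$1+2\sum_{i=1}^t(-1)^i=(-1)^t,\qquad \sum_{i=1}^t(-1)^i\,i=(-1)^t\lceil t/2\rceil .$$
The $j$-th step contributes $(-1)^{c_j}(-1)^{c_j+\mu_j}=(-1)^{\mu_j}$ to the weight, and $\lceil(c_j+2\lambda_j)/2\rceil=\lceil c_j/2\rceil+\lambda_j$ to the energy. $\square$

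Write $\chi_b(z)=z^b+z^{b-2}+\dots+z^{-b}$. We arrive at the main theorem of [1].

**Theorem 4.2.** *Let $(r,\lambda)\in\mathcal R_N(k)\times Y_N$. Let $b_1,\dots,b_m$ be the multiplicities of the distinct values, zero included, among $\lambda_1,\dots,\lambda_N$. Then*
$$\mathrm{ch}\,\mathcal P(k)_{r,\lambda}=q^{\Delta(k)+d(r)+|\lambda|}\prod_{i=1}^m\chi_{b_i}(z).$$

*Proof.* By (3.3), a path in the eigenspace is a choice of $\mu_j\in\{2\lambda_j,2\lambda_j+1\}$ for each $j$, subject to $\mu_j\le\mu_{j+1}$. This inequality is automatic when $\lambda_j<\lambda_{j+1}$, so the groups of equal rows of $\lambda$ are independent.

Within a group of $b$ rows, the first $b-n$ of the $\mu_j$ are even and the last $n$ are odd, for an arbitrary $n\in\{0,\dots,b\}$. By Proposition 4.1 the group contributes the factor $\sum_{n=0}^b z^{b-2n}=\chi_b(z)$, and the energy is always $d(r)+|\lambda|$. $\square$

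**Example 4.3.** Take $l=3$, $k=1$, $r=(0,1,2,1)$ and $\lambda=(0,1,1)$. Then $c=(0,0,1)$, $h=(1,2,2,2,1,2,\dots)$ and $E=1+2=3$. The eigenspace consists of the following paths, all with $x_i=1$ for $i\ge5$.

| $\mu$ | $(x_1,\dots,x_4)$ | $(s_1,\dots,s_4)$ | Wt |
|---|---|---|---|
| $(0,2,2)$ | $(1,1,2,1)$ | $(1,-1,-1,-1)$ | $3$ |
| $(0,2,3)$ | $(1,1,2,2)$ | $(1,-1,-1,1)$ | $1$ |
| $(0,3,3)$ | $(1,1,1,2)$ | $(1,-1,1,1)$ | $-1$ |
| $(1,2,2)$ | $(0,1,2,1)$ | $(3,-1,-1,-1)$ | $1$ |
| $(1,2,3)$ | $(0,1,2,2)$ | $(3,-1,-1,1)$ | $-1$ |
| $(1,3,3)$ | $(0,1,1,2)$ | $(3,-1,1,1)$ | $-3$ |

These are the six configurations of [1, Example 4.4], and their weights give $\chi_1\chi_2$.

## §5. Fermionic character formula

Put $(q)_n=\prod_{i=1}^n(1-q^i)$ and $F_{N,k}(q)=\sum_{r\in\mathcal R_N(k)}q^{d(r)}$. The second expression below is the spinon formula proposed in [8] and proved in [1,6]. The passage between the two expressions was made in [1] with the recursion for the Rogers–Szegő polynomials. Here they are two ways of sorting the same diagrams.

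**Proposition 5.1.** *We have*
$$\begin{aligned}
q^{-\Delta(k)}\,\mathrm{ch}\,\mathcal L(k)
&=\sum_{N\ge0}F_{N,k}(q)\sum_{\lambda\in Y_N}q^{|\lambda|}\prod_i\chi_{b_i}(z)\\
&=\sum_{N\ge0}F_{N,k}(q)\sum_{n=0}^N\frac{z^{N-2n}}{(q)_n\,(q)_{N-n}} .
\end{aligned}$$
*Moreover, the two inner sums are equal for each $N$.*

*Proof.* By Theorem 2.1, Lemma 3.1 and Proposition 4.1, the left side equals
$$\sum_{N\ge0}F_{N,k}(q)\sum_{\mu\in Y_N}\ \prod_{j=1}^Nq^{\lfloor\mu_j/2\rfloor}z^{(-1)^{\mu_j}}.$$
Sorting the diagrams $\mu$ by $\lfloor\mu/2\rfloor$, as in Theorem 4.2, gives the first inner sum.

Sort them instead by the number $n$ of odd rows. After halving and rounding down, the odd rows and the even rows form an arbitrary pair in $Y_n\times Y_{N-n}$. Since $\sum_{\nu\in Y_n}q^{|\nu|}=1/(q)_n$, this gives the second inner sum. $\square$

The factor $F_{N,k}(q)$ is a configuration sum of the RSOS model. For its closed forms, which do not depend on the spectral decomposition, see [1, §5] and [8].

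## §6. Relation to spinons and Yangian multiplets

The unit steps in Lemma 3.1 are the elementary domain walls of [5, §2.2]. In the language of [6], the $j$-th step is a spinon with mode number $\mu_j+2\lceil c_j/2\rceil$. Under this dictionary, Lemma 3.1 and Proposition 4.1 amount to the weight-preserving bijection of [6, Corollary 3]. The weights are verified there by moving the walls with crystal operators and by induction on the number of walls. A direct summation, in a form different from ours, appears in [7, §3.2].

The sets on the right side of (3.3) are the pieces of the "Yangian like" decomposition of [6, §4], and the count in Theorem 4.2 is the character version of [6, Theorem 5]. Those pieces are defined through spinon modes, whereas the eigenspaces of [1] are defined through local energies. Lemma 3.2 shows that the two decompositions coincide. The closest earlier statement known to us is the agreement of the restricted paths in [7, Appendix A].

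At level one, the products $\prod\chi_{b_i}$ are the characters of the Yangian multiplets of [9], and [1, §6] conjectures a corresponding Yangian action at every level. Like the theorem of [1], our argument concerns paths and their characters, and it does not construct such an action.
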